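\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\F_p}
\newcommand{\fq}{\F_{p^2}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[The mod $p$ homotopy groups of $E_2^{hH_2}$]
{The mod $p$ homotopy groups of $E_2^{hH_2}$\\ by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Devinatz's calculation of
$\pi_*(E_2^{hH_2}\wedge M(p))$ for all odd primes $p$, where
$H_2=W\F_{p^2}^\times\rtimes\gal(\fq/\fp)$. The orders of the
$v_1$--torsion are found by counting fixed points on the Lubin--Tate
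disk, and a telescoping product then puts the only differential in
diagonal form.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an odd prime $p$, put $W=W\fq$, and let $E_2$ be the Lubin--Tate
spectrum of the height $2$ Honda formal group law $\Gamma$ over $\fq$.
Thus
\[
E_{2*}=W[[u_1]][u,u^{-1}],\qquad |u_1|=0,\quad |u|=-2,
\]
and the Hazewinkel generators map to $v_1=u_1u^{1-p}$, $v_2=u^{1-p^2}$,
and $v_i=0$ for $i>2$. The extended Morava stabilizer group has a closed
subgroup $H_2=W^\times\rtimes\gal$, where $\gal=\gal(\fq/\fp)$. Writing
$M(p)$ for the Moore spectrum and $R=E_{2*}/p$, we have the strongly
convergent spectral sequence of Devinatz and Hopkins \cite{DH2}
\begin{equation}\label{ss}
H^{s}_c(H_2,R_t)\Rightarrow\pi_{t-s}(E_2^{hH_2}\wedge M(p)).
\end{equation}

Devinatz \cite[Theorem 3.8]{D} computed both sides. Apart from two free
summands, the answer is a product of cyclic $\fp[v_1]$--modules whose
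lengths are the numbers
\[
N_r=(p+1)(1+p+\cdots+p^r),\qquad r\ge0.
\]
His proof translates the problem into a Hopf algebroid and extracts a
series of congruences from the right unit of $BP_*BP$. These give the
coboundary of $v_2^s$ to second order in $v_1^{p+1}$, which is enough to
run a Bockstein spectral sequence by repeatedly taking $p$th powers and
adding correction terms. The recent calculation for the whole stabilizer
group by Peterson and VanKoughnett \cite{PV} starts from the action
formulas of \cite{DH1} instead, but it too proceeds by truncated
expansions and inductive corrections.

We prove Devinatz's theorem (Theorem \ref{main}) with no Hopf algebroid,
no Bockstein spectral sequence and no correction terms. Routine
reductions leave a single automorphism $\gamma$ to be understood
(Section \ref{sec1}). If $p^r$ exactly divides $s$, we exhibit $N_r$
nonzero fixed points of $\gamma^s$ on the open $p$--adic unit disk. The
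linear coefficient of $\gamma^s(u_1)$ shows that there is no room for
more, and so $\gamma^s(u_1)/u_1-1$ vanishes modulo $p$ to order exactly
$N_r$ (Section \ref{sec2}). A product of translates of $v_2$ then gives
a lift of $v_2^s$ whose coboundary can be read off at once
(Section \ref{sec3}).

The ingredients have earlier sources, and our contribution is to combine
them into this proof. The series $\phi_0,\phi_1$ of Section \ref{sec2},
their zeros and their equivariance belong to the theory of the period
map, due to Gross and Hopkins \cite[Section 25]{GH} and to Devinatz and
Hopkins \cite{DH1}. Proposition \ref{order} is equivalent to a case of
Keating's theorem on lifting endomorphisms \cite{K}. The idea of finding
ramification numbers by counting periodic points in characteristic zero
is Lubin's \cite{L}. The telescoping product, and its use in computing
$H^1$ of a wild automorphism, are Sen's \cite{S}. We prove what we need
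of all this directly from the definition of the action. Beyond that
definition and \eqref{ss}, we assume only Newton polygons, Weierstrass
division and elementary group cohomology.

\section{$H^*_c(H_2,R)$ and its description by a two-term complex}
\label{sec1}

We first recall the action of $H_2$. The Frobenius $\sigma\in\gal$ acts
on $E_{2*}$ through $W$, fixing $u_1$ and $u$. Let $F$ be the
$p$--typical formal group law over $W[[u_1]]$ with logarithm
$\sum_n\ell_nX^{p^n}$, where
\begin{equation}\label{haz}
\ell_{-1}=0,\qquad \ell_0=1,\qquad
p\ell_n=\ell_{n-2}+u_1^{p^{n-1}}\ell_{n-1}\quad(n\ge1).
\end{equation}
This is the universal deformation of $\Gamma$. Write $a\in W^\times$ as
$\sum_ie(\beta_i)p^i$, with $e$ the Teichm\"uller lift, so that $a$ is
the automorphism $\sum^\Gamma_i\beta_iX^{p^{2i}}$ of $\Gamma$. By Lubin
and Tate \cite{LT}, there are a unique continuous $W$--algebra
automorphism of $W[[u_1]]$, also denoted $a$, and a unique isomorphism
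$h\colon a_*F\to F$ reducing to this automorphism of $\Gamma$. One sets
$a(u)=h'(0)u$; see \cite[Section 1]{DH1}.

Since both laws are $p$--typical, $h(X)=\sum^F_jb_jX^{p^j}$ with
$b_j\in W[[u_1]]$. Here $b_{2i}\equiv\beta_i$ and $b_{2i+1}\equiv0$
modulo $(p,u_1)$. Comparing coefficients in
$b_0\log_{a_*F}(X)=\log_Fh(X)$ gives
\begin{equation}\label{act}
b_0\,a(\ell_n)=\sum_{j=0}^n\ell_{n-j}\,b_j^{p^{n-j}}.
\end{equation}
The case $n=1$ says that $a(u_1)\equiv b_0^{p-1}u_1$ modulo $p$, so
$v_1\in R$ is invariant. Two kinds of elements act in an evident way. If
$a\in\Z_p^\times$, then $h=[a]_F$, $a(u_1)=u_1$ and $a(u)=au$. If $a$
lies in $\mu=e(\fq^\times)$, then $h(X)=aX$, $a(u_1)=a^{p-1}u_1$ and
$a(u)=au$.

Choose a unit $\theta\in W$ with $\theta^\sigma=-\theta$. Put
$\gamma=\exp(p\theta)$, and more generally $\gamma^y=\exp(py\theta)$ for
$y\in\Z_p$. As $p$ is odd,
\[
W^\times=\mu\times U^+\times U^-,\qquad
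U^+=1+p\Z_p,\qquad U^-=\{\gamma^y:y\in\Z_p\}.
\]
Both $U^+$ and $U^-$ are isomorphic to $\Z_p$. The Frobenius fixes $U^+$
and inverts $U^-$.

Let $g\colon W^\times\to\fq$ be the homomorphism which is trivial on
$\mu$ and sends $1+pc$ to $c\bmod p$. It commutes with $\sigma$, so $g$
and $g^p$ define classes in $H^1_c(H_2,\fq)$. These are the classes so
named in \cite{D}. The sum $\zeta=g+g^p$ takes values in $\fp$, is zero
on $U^-$, and is nonzero on $U^+$. The difference $g-g^p$ is zero on
$U^+$ and nonzero on $U^-$.

Finally, let $Z^1_c$ denote continuous crossed homomorphisms, and
consider the complex of graded $\fp[v_1]$--modules
\[
C^0=(R^\mu)^{\gal}\xrightarrow{\ d\ }C^1=Z^1_c(U^-,R^\mu)^{\gal},
\qquad (dz)(a)=a(z)-z.
\]

\begin{lem}\label{reduce}
We have $H^*_c(H_2,R)\approx H^*(C^\bullet)\otimes\Lambda(\zeta)$,
compatibly with reduction modulo $v_1$. The modules $C^0$ and $C^1$ are
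$v_1$--torsion free and $v_1$--adically complete in each degree, and
\[
C^0/v_1=\fp[v_2^{\pm1}],\qquad C^1/v_1=\fp[v_2^{\pm1}]\{g-g^p\}.
\]
\end{lem}

\begin{proof}
The orders of $\mu$ and $\gal$ are prime to $p$, and $U^+$ acts
trivially on $R$. Hence
\[
H^*_c(H_2,R)=H^*_c(U^-\times U^+,R^\mu)^{\gal}
=H^*_c(U^-,R^\mu)^{\gal}\otimes\Lambda(\zeta),
\]
and likewise for $R/v_1$. Since $U^-\approx\Z_p$, its cohomology is that
of $R^\mu\to Z^1_c(U^-,R^\mu)$, and evaluation at $\gamma$ identifies
$Z^1_c(U^-,R^\mu)$ with $R^\mu$. This proves the first assertion. It
also shows that $C^0$ and $C^1$ are isomorphic to direct summands of the
$\fp[v_1]$--module $R$, so they are torsion free and complete.

The group $U^-$ acts trivially on $R^\mu/v_1=\fq[v_2^{\pm1}]$. Therefore
\[
Z^1_c(U^-,R^\mu)/v_1=\Hom_c(U^-,\fq[v_2^{\pm1}])
=\fq[v_2^{\pm1}]\{g-g^p\}.
\]
Now take Galois invariants.
\end{proof}

\section{Fixed points on the Lubin--Tate disk}
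\label{sec2}

Let $\overline K$ be an algebraic closure of $K=W[1/p]$, with valuation
$\nu$ normalized by $\nu(p)=1$, and let
$D=\{x\in\overline K:\nu(x)>0\}$. For $a\in W^\times$, write $f_a$ for
the power series $a(u_1)\in W[[u_1]]$. The maps $x\mapsto f_a(x)$ define
an action of $W^\times$ on $D$, and this action commutes with
$\gal(\overline K/K)$. We will find fixed points among the zeros of two
series built from the logarithm.

Put $k_n=1+p+\cdots+p^{n-1}$, with $k_0=0$. By \eqref{haz},
\begin{equation}\label{monic}
p^n\ell_n\in\Z[u_1]\text{ is monic of degree $k_n$, and }
p^n\ell_n\equiv u_1^{k_n}\pmod p.
\end{equation}
Let $\varpi=\sqrt p$ and $\lambda_n=\varpi^n\ell_n$. Then \eqref{haz}
reads
\[
\lambda_{n+2}-\lambda_n=\varpi^{-1}u_1^{p^{n+1}}\lambda_{n+1}.
\]
The right side is divisible by $u_1^{p^{n+1}}$, where $p^{n+1}>k_n$, and
its coefficients have valuation at least $-(n+2)/2$. So for
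$\epsilon=0,1$, the polynomials $\lambda_n$ with
$n\equiv\epsilon\pmod2$ are truncations of one power series
$\phi_\epsilon$, which converges on $D$. Note that
$\varpi^\epsilon\phi_\epsilon$ has rational coefficients, and that
\[
\phi_0=1+\cdots,\qquad \phi_1=\varpi^{-1}u_1+\cdots.
\]

\begin{lem}\label{zeros}
Let $w_j=p^j(p+1)$. The zeros of $\phi_0\phi_1$ in $D$ are $0$ and, for
each $j\ge0$, a single $\gal(\overline K/K)$--orbit $Z_j$ consisting of
$w_j$ points of valuation $1/w_j$.
\end{lem}

\begin{proof}
Let $n\equiv\epsilon\pmod2$. By \eqref{monic}, the coefficient of
$u_1^{k_n}$ in $\phi_\epsilon$ has valuation $-n/2$, and all earlier
coefficients have valuation at least $1-n/2$. Thus the vertices of the
Newton polygon of $\phi_\epsilon$ are the points $(k_n,-n/2)$ with
$n\equiv\epsilon\pmod2$. The side from $k_j$ to $k_{j+2}$ has width
$w_j$ and slope $-1/w_j$. By the Newton polygon theorem
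\cite[Chapter IV]{Ko}, it accounts for exactly $w_j$ zeros of valuation
$1/w_j$, counted with multiplicity, and all nonzero zeros arise in this
way. As $K/\Q_p$ is unramified, an element of valuation $1/w_j$ has at
least $w_j$ conjugates over $K$. Hence these $w_j$ zeros are distinct
and conjugate.
\end{proof}

\begin{lem}\label{equiv}
If $a\in W^\times$ and $x\in D$, then
\[
b_0(x)\,\phi_0(f_a(x))=a\,\phi_0(x),\qquad
b_0(x)\,\phi_1(f_a(x))=a^\sigma\phi_1(x).
\]
\end{lem}

\begin{proof}
Multiply \eqref{act} by $\varpi^n$ and evaluate at $x$:
\[
b_0(x)\,\lambda_n(f_a(x))
=\sum_{j=0}^n\varpi^j\lambda_{n-j}(x)\,b_j(x)^{p^{n-j}}.
\]
Let $n\to\infty$ with $n\equiv\epsilon\pmod2$. The sequence
$\lambda_m(x)$ is bounded, so the $j$th term is $O(|\varpi|^j)$
uniformly in $n$, and we may take the limit term by term. For odd $j$ we
have $\nu(b_j(x))>0$, and the limit is $0$. For $j=2i$ we have
$\nu(b_j(x)-e(\beta_i))>0$, so $b_j(x)^{p^{n-j}}$ tends to
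$e(\beta_i)^{p^\epsilon}$. The right side therefore tends to
\[
\sum_ip^ie(\beta_i)^{p^\epsilon}\phi_\epsilon(x)
=a^{\sigma^\epsilon}\phi_\epsilon(x).\qedhere
\]
\end{proof}

\begin{prop}\label{order}
Let $s$ be a nonzero integer and $r=\nu(s)$. Then in $\fq[[u_1]]$,
\[
\gamma^s(u_1)/u_1=1+u_1^{N_r}\cdot(\text{unit}).
\]
\end{prop}

\begin{proof}
Since $b_0$ is a unit, Lemma \ref{equiv} shows that $U^-$ permutes the
zeros of $\phi_0\phi_1$. It takes Galois orbits to Galois orbits of the
same size, so it preserves each of $\{0\},Z_0,Z_1,\ldots$. The Galois
group is transitive on $Z_j$, so the $U^-$--orbits in $Z_j$ all have the
same size, which must divide $w_j$. As $U^-$ is abelian, its $w_j$th
powers act trivially on $Z_j$. Now $a=\gamma^s$ is such a power for each
$j\le r$, because $s/w_j\in\Z_p$. Thus $a$ fixes $0$ and every point of
$Z=Z_0\cup\cdots\cup Z_r$.

Let $P=\prod_{x\in Z}(u_1-x)\in W[u_1]$. Since $N_r=w_0+\cdots+w_r$,
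Lemma \ref{zeros} gives
\[
P\equiv u_1^{N_r}\pmod p,\qquad \nu(P(0))=r+1.
\]
The series $f_a/u_1-1\in W[[u_1]]$ vanishes on $Z$. By Weierstrass
division,
\[
f_a/u_1-1=PQ\qquad\text{for some }Q\in W[[u_1]].
\]
It remains to see that $Q(0)$ is a unit. The first identity of
Lemma \ref{equiv} at $x=0$ gives $b_0(0)=a$. Dividing the second by $x$
and letting $x\to0$ then gives $f_a'(0)=a^\sigma/a$. Hence
\[
P(0)Q(0)=a^\sigma/a-1=\exp(-2ps\theta)-1,
\]
which has valuation $r+1=\nu(P(0))$.
\end{proof}

\section{Computation of $\pi_*(E_2^{hH_2}\wedge M(p))$}
\label{sec3}

We can now write down a basis of $C^0$ on which $d$ is diagonal. Put
$z_0=1$, and for $s>0$ put
\[
z_s=\prod_{j=1}^{s}\gamma^{\,j-(s+1)/2}(v_2),\qquad z_{-s}=z_s^{-1}.
\]
Each factor is a unit of $R^\mu$ congruent to $v_2$ modulo $v_1$, and
$\sigma$ reverses the order of the factors. So for all $s\in\Z$ we have
$z_s\in C^0$ and $z_s\equiv v_2^s$ modulo $v_1$.

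\begin{prop}\label{diag}
Let $s\ne0$, $r=\nu(s)$, and $t(s)=s-(1+p+\cdots+p^r)$. Then
$dz_s=v_1^{N_r}y_s$, where $y_s\in C^1$ reduces modulo $v_1$ to a
nonzero multiple of $v_2^{t(s)}(g-g^p)$.
\end{prop}

\begin{proof}
The set $V=1+u_1^{N_r}\fq[[u_1]]^\times$ is stable under $U^-$ and under
raising to integer powers prime to $p$. Since $u_1^{p+1}v_2=v_1^{p+1}$
is invariant, Proposition \ref{order} gives
\[
\gamma^s(v_2)/v_2=\bigl(\gamma^s(u_1)/u_1\bigr)^{-(p+1)}\in V.
\]
For $s>0$, the product telescopes:
\[
\frac{\gamma(z_s)}{z_s}
=\frac{\gamma^{(1+s)/2}(v_2)}{\gamma^{(1-s)/2}(v_2)}
=\gamma^{(1-s)/2}\Bigl(\frac{\gamma^s(v_2)}{v_2}\Bigr)\in V.
\]
Taking inverses, we see that $\gamma(z_s)/z_s\in V$ for $s<0$ as well.

Thus $(dz_s)(\gamma)$ is $v_1^{N_r}$ times a unit of $R$. A crossed
homomorphism on $U^-$ is freely determined by its value at $\gamma$, and
$v_1$ is an invariant nonzerodivisor. It follows that
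$dz_s=v_1^{N_r}y_s$ with $y_s\in C^1$ and $y_s\notin v_1C^1$. Since
$|v_2|=(p+1)|v_1|$, the degree of $y_s$ is that of $v_2^{t(s)}$, and
Lemma \ref{reduce} identifies its reduction.
\end{proof}

Here is the main result. Products are taken in graded modules.

\begin{thm}[Devinatz]\label{main}
Let $p\ge3$. Every integer $t$ can be written in exactly one way as
\[
t=mp^r-(p^r+p^{r-1}+\cdots+1),\qquad r\ge0,\quad p\nmid m.
\]
Set $n_t=(p^r+p^{r-1}+\cdots+1)(p+1)$; in particular, $n_t=p+1$ if
$t\not\equiv-1\pmod p$. Then, as $\fp[v_1]$--modules,
\[
H^i_c\bigl(H_2,\fq[[u_1]][u,u^{-1}]\bigr)=
\begin{cases}
\fp[v_1]\{1\}&i=0,\\[2pt]
\fp[v_1]\{\zeta\}\times\prod_{t\in\Z}\fp[v_1]/(v_1^{n_t})\{c_t\}
&i=1,\\[2pt]
\prod_{t\in\Z}\fp[v_1]/(v_1^{n_t})\{c_t\zeta\}&i=2,\\[2pt]
0&i>2,
\end{cases}
\]
where $\zeta=g+g^p$ and $c_t$ reduces to
$v_2^t(g-g^p)\in H^1_c(H_2,\fq[u,u^{-1}])$. Moreover, the spectral
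sequence \eqref{ss} collapses and has at most one nonzero group in each
stem, so that
\[
\pi_k(E_2^{hH_2}\wedge M(p))\approx\bigoplus_{i=0}^2H^i_c(H_2,R_{k+i}).
\]
\end{thm}

\begin{proof}
The first assertion says that $s\mapsto t(s)$ is a bijection from
$\Z\setminus\{0\}$ to $\Z$. If $t=s-(1+p+\cdots+p^r)$, then
\[
(p-1)t-1=(p-1)s-p^{r+1},
\]
so $\nu(s)=r$ if and only if $\nu((p-1)t-1)=r$. As $p>2$, the integer
$(p-1)t-1$ is never zero. Each $t$ therefore determines exactly one such
$r$, and hence exactly one $s$.

For $t=t(s)$, let $c_t$ be the $\fp^\times$--multiple of $y_s$ that
reduces to $v_2^t(g-g^p)$. By Lemma \ref{reduce}, the $z_s$ lift a basis
of $C^0/v_1$ and the $c_t$ lift a basis of $C^1/v_1$. Both modules are
complete and torsion free, so successive approximation gives
\[
C^0=\prod_{s\in\Z}\fp[v_1]\{z_s\},\qquad
C^1=\prod_{t\in\Z}\fp[v_1]\{c_t\}.
\]
The map $d$ is continuous and $\fp[v_1]$--linear. It kills $z_0$, and by
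Proposition \ref{diag} it sends $z_s$, for $s\ne0$, to a unit multiple
of $v_1^{n_t}c_t$ with $t=t(s)$. Hence
\[
H^0(C^\bullet)=\fp[v_1]\{1\},\qquad
H^1(C^\bullet)=\prod_{t\in\Z}\fp[v_1]/(v_1^{n_t})\{c_t\}.
\]
Tensoring with $\Lambda(\zeta)$, as in Lemma \ref{reduce}, gives the
stated cohomology.

Finally, $H^i_c(H_2,R_j)$ vanishes unless $0\le i\le2$ and $j$ is
divisible by $2(p-1)\ge4$. So each stem contains at most one nonzero
group. The only differential in \eqref{ss} allowed by the range of $i$
is $d_2$, and it is zero because it changes the parity of $j$.
\end{proof}

\section{Some remarks on the torsion orders}
\label{sec4}

The following remarks are not used in the proof.

\begin{remark}
Proposition \ref{diag} recovers the Bockstein differentials of
\cite[Corollary 3.7]{D}: the class $v_2^s$ supports a differential of
length $N_{\nu(s)}$, with target $v_2^{t(s)}(g-g^p)$ up to a unit. The
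closed formula for $z_s$ takes the place of the recursively corrected
elements of \cite[Proposition 3.6]{D}.
\end{remark}

\begin{remark}
The points of $Z_j$ are the quasi-canonical liftings of level $j+1$
studied by Gross \cite{G}. Thus the torsion order $N_r$ is the number of
these liftings of levels $1,\ldots,r+1$. In the same language,
Proposition \ref{order} says that $\gamma^s$ lifts to an automorphism of
$F$ over $\fq[u_1]/(u_1^m)$ exactly when $m\le N_r+1$. This is the form
in which it follows from Keating's work \cite{K}, which uses formal
cohomology. Li \cite{Li} has reproved Keating's related results for
quasi-canonical liftings by means of an intersection formula.
\end{remark}

\end{document}
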